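\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\bk}{\mathbf k}
\newcommand{\bG}{\mathbf G}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
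\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Independence criteria and elliptic hypergeometric functions]{Independence criteria for linear difference equations and an Ax--Lindemann theorem for elliptic hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Arreche, Dreyfus and Roques proved that the non-zero solutions of a second-order linear difference equation are differentially transcendental when a Riccati equation and a telescoping problem have no solution. We extend their criterion to any order, and we show that the telescoping condition can be replaced by a local condition, which is automatic in the elliptic case. In that case we also strengthen the conclusion in two ways. A meromorphic solution that is not of theta type is differentially transcendental, jointly with its dilates, over all functions of Nevanlinna characteristic $o(\log^3r)$, and this bound is optimal. Such solutions also satisfy an Ax--Lindemann theorem with derivatives. For generic elliptic hypergeometric functions, algebraic arguments can only be linked by the maps $z\mapsto p^mq^nz^{\pm1}$.
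\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic zero with an automorphism $\s$ and a derivation $\de$ that commute, and assume that $\cC=K^\s$ is algebraically closed. The Galois theory of Hardouin and Singer \cite{HS} describes the differential relations among the solutions of an equation
\begin{equation}\label{eq:n}
\s^n(y)+a_{n-1}\s^{n-1}(y)+\dots+a_0y=0,\qquad a_i\in K,\quad a_0\ne0.
\end{equation}
Arreche, Dreyfus and Roques drew from it the following criterion \cite[Theorem~3.5]{ADR}. Suppose that $n=2$ and that $K$ has their property $(\mathcal P)$: it is a $C^1$-field with no proper finite difference field extension. Suppose also that the Riccati equation $u\s(u)+a_1u+a_0=0$ has no solution in $K$, and that there is no relation
\begin{equation}\label{eq:tel}
\mathcal L\bigl(\de(a_0)/a_0\bigr)=\s(g)-g,\qquad 0\ne\mathcal L\in\cC[\de],\quad g\in K.
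\end{equation}
Then the non-zero solutions are differentially transcendental over $K$. Their main application is to the elliptic case, where $K$ is the function field of $\CC^*/p^\Z$, $\s f(z)=f(qz)$ and $\de=z\frac d{dz}$. They deduce that generic elliptic hypergeometric functions are differentially transcendental.

The purpose of this paper is to weaken these hypotheses and, above all, to strengthen the conclusion. Theorem~\ref{th:crit} holds for every $n$, does not need $(\mathcal P)$, and offers a local alternative to the condition on \eqref{eq:tel}. In the elliptic case the Riccati condition alone is then sufficient (Corollary~\ref{co:ric}).

Our two main results concern a solution $f$ of an elliptic equation \eqref{eq:n} of any order, meromorphic on $\CC^*$. We only exclude the functions of \emph{theta type} of Section~\ref{ss:theta}. These are explicit and differentially algebraic, and none of them except $0$ solves an irreducible equation of order at least two.

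The first result (Theorem~\ref{th:small}) enlarges the field of coefficients. Suppose that no quotient of two of the numbers $c_1,\dots,c_s\in\CC^*$ has a positive power in $p^\Z q^\Z$. Then the functions
\[
(\de^jf)(c_iz),\qquad 1\le i\le s,\quad j\ge0,
\]
are algebraically independent over the field of \emph{all} meromorphic functions on $\CC^*$ of characteristic $o(\log^3r)$. Elliptic functions have characteristic $O(\log^2r)$, and $f$ itself has characteristic $O(\log^3r)$, so the bound is optimal for every $f$.

The second result (Theorem~\ref{th:AL}) allows non-linear changes of variable. Let $\psi_1,\dots,\psi_s$ be non-constant algebraic functions that are pairwise multiplicatively independent modulo constants. Then the functions
\[
(\de^jf)(\psi_i(z)),\qquad 1\le i\le s,\quad j\ge0,
\]
are algebraically independent over $\CC(z)$. In fact the arguments and the coefficients may be meromorphic functions on any connected Riemann surface, provided each argument has a zero or a pole. For the elliptic hypergeometric equation, under the genericity assumptions of \cite{ADR}, it suffices that $\psi_i\notin p^\Z q^\Z\psi_l^{\pm1}$ for $i\ne l$ (Theorem~\ref{th:hyp}). In both results, the case of the single argument $z$ already contains the conclusion of \cite{ADR} for meromorphic solutions.

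Let us compare this with earlier work. In the shift, $q$-dilation and Mahler cases, differential transcendence over $\CC(z)$ was settled in any order by Adamczewski, Dreyfus and Hardouin \cite{ADH}, after \cite{DHR,AS}. De Shalit, Hardouin and Roques \cite{dSHR} treated isogenies of elliptic curves. They announce a paper of Hardouin and Roques on translations, which we have not seen, and we claim no priority for the mere differential transcendence of one solution over $K$.

The model for our first result is the theorem of Bank and Kaufman \cite{BK} that Euler's Gamma function is differentially transcendental over the functions of characteristic $o(r)$. Independence with respect to a second difference operator was studied on the projective line in \cite{ADHW}, and for isogenies in \cite{dS}. Our second result is in the tradition of Ax \cite{Ax}. Statements of this kind for the Gamma function are due to Di Vizio and Pellarin \cite{DVP} and to Eterovi\'c, Padgett and Zhao \cite{EPZ}. We know of no earlier result of either kind for translations of elliptic curves. Such a translation has no fixed point at which to expand the solutions. We replace asymptotic expansions by a norm that measures growth along almost every orbit, and we show that the infinitesimal Galois action is continuous for this norm.

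Two natural extensions are not proved here. One is an Ax--Schanuel inequality for arbitrary holomorphic germs $\psi_i$. The other is a statement combining non-linear arguments with coefficients of characteristic $o(\log^3r)$.

Section~\ref{s:pv} collects the facts from difference Galois theory that we need. Section~\ref{s:ppv} contains the local criterion. The main results are proved in Section~\ref{s:ell} and applied to the elliptic hypergeometric equation in Section~\ref{s:hyp}.

\section{Difference Galois theory}\label{s:pv}

Our reference is \cite[Chapter~1]{vdPS}. A system $\s Y=AY$ with $A\in\GL_n(K)$ has a Picard--Vessiot ring $R=K[U,1/\det U]$, where $\s U=AU$, and a Galois group $\Gal(A)\subset\GL_n(\cC)$. We identify a system with its matrix, and \eqref{eq:n} with its companion system. The system is \emph{irreducible} if $K^n$ has no non-trivial subspace stable under $A^{-1}\s$. This means that $\Gal(A)$ is irreducible and, when $n=2$, that the Riccati equation has no solution in $K$. We use the following facts.

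\begin{enumerate}
\item[(G1)] The ideal of $\Gal(A)$ consists of the polynomials over $\cC$ that vanish at $(U\otimes1)^{-1}(1\otimes U)\in\GL_n(R\otimes_KR)$. The group $\Gal(A)$ maps onto the group of any subquotient or tensor construction of the system.
\item[(G2)] Let $F$ be a $\s$-field extension of $K$, let $\bk=KF^\s$, and let $Y\in\GL_n(F)$ satisfy $\s Y=AY$. Then $\trdeg\bk(Y)/\bk=\dim\Gal(A)$ \cite[Theorem~2.9]{CHS}.
\end{enumerate}

We also use an elementary descent principle. A subspace of $F^n$ that is stable under an automorphism or a derivation of $F$, acting on coordinates, has a basis of constant vectors: its reduced echelon basis.

\section{Parametrized difference Galois theory}\label{s:ppv}

A family is \emph{differentially independent} over a field if its members and all their derivatives are algebraically independent over that field. We write $F\langle Y\rangle$ for the $\de$-field generated over $F$ by the entries of $Y$.

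\medskip
\emph{In Sections~\ref{ss:gen} and~\ref{ss:sing} we assume that $K^\s=\CC$ and that $\de$ vanishes on $\CC$. The field $\CC((x))$ carries the derivation $d/dx$.}

\subsection{General facts}\label{ss:gen}

Let $\bG=\GL_{n_1}\times\dots\times\GL_{n_s}$, viewed as a group of block diagonal matrices, and let $A\in\bG(K)$. For a matrix $g$ over a $\de$-$\CC$-algebra $B$, set
\[
g^{[k]}=\sum_{i\le k}\de^i(g)\,\epsilon^i/i!\pmod{\epsilon^{k+1}}.
\]
We view this matrix over $B[\epsilon]/(\epsilon^{k+1})$ as a larger matrix over $B$. The map $g\mapsto g^{[k]}$ is multiplicative.

By Wibmer \cite[Theorem~8 and Corollary~9]{W}, there is a $\s$-simple $K$-$(\s,\de)$-algebra $S=K\{U,1/\det U\}_\de$, with $\s U=AU$, whose total quotient ring is a finite product of fields with $\s$-constants $\CC$. We may take $U\in\bG(S)$. Any fundamental matrix in $S$ of a system over $K$ generates, with the inverse of its determinant, a Picard--Vessiot ring \cite[Proposition~2.2]{ADH}. In particular $U^{[k]}$ generates a Picard--Vessiot ring $S_k$ for $A^{[k]}$. Let $G_k$ be its Galois group.

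The differential polynomials over $\CC$ that vanish at $(U\otimes1)^{-1}(1\otimes U)$ form a $\de$-ideal. Let $G(B)$ be the set of its zeros in $\bG(B)$. By (G1),
\[
G(B)=\{g\in\bG(B)\mid g^{[k]}\in G_k(B)\text{ for all }k\},
\]
so $G(B)$ is a group. We call $G$ the \emph{$(\s,\de)$-Galois group} of $A$. Since the ideal is stable under $\de$, Taylor expansion at $x=0$ gives
\begin{equation}\label{eq:lim}
G(\CC[[x]])\simeq\varprojlim G_k(\CC).
\end{equation}
The transition maps on the right are surjective.

\begin{lem}\label{le:rel}
Let $A=A'\oplus A''$. Let $F$ be a $(\s,\de)$-field extension of $K$ containing fundamental matrices $Y'$ and $Y''$ of the two summands, and let $\bk=KF^\s$. Assume that for every $m$ there are a $\de$-field $B$ and $(1,g)\in G(B)$ with $\trdeg\CC\langle g\rangle/\CC\ge m$. Then some entry of $Y''$ is differentially transcendental over $\bk\langle Y'\rangle$.
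\end{lem}

\begin{proof}
Given $m$ and $g$, choose $k$ with $\trdeg\CC(g^{[k]})/\CC\ge m$. For every $l$, the kernel of the surjection
\[
\Gal(A'^{[l]}\oplus A''^{[k]})\longrightarrow\Gal(A'^{[l]})
\]
has the $B$-point $(1,g^{[k]})$, so its dimension is at least $m$. By (G2), $Y''^{[k]}$ has transcendence degree at least $m$ over $\bk(Y'^{[l]})$ for every $l$, hence over $\bk\langle Y'\rangle$. Thus $\bk\langle Y',Y''\rangle$ has infinite transcendence degree over $\bk\langle Y'\rangle$.
\end{proof}

\subsection{Singular orbits}\label{ss:sing}

\begin{defi}
An \emph{orbit} of $K$ is a morphism of $\de$-$\CC$-algebras $\iota:K\to\CC((x))$ such that, for each $u\in K$, we have $\iota(\s^ju)\in\CC[[x]]$ for all but finitely many $j\in\Z$. Given $A\in\GL_n(K)$, choose $J\ge1$ such that $\iota(\s^jA)\in\GL_n(\CC[[x]])$ for $|j|\ge J$. We say that $A$ is \emph{regular} along $\iota$ if
\[
\Pi=\iota\bigl(\s^{J-1}(A)\cdots\s^{-J}(A)\bigr)
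\]
belongs to $\GL_n(\CC[[x]])$, and \emph{singular} otherwise. This does not depend on $J$.
\end{defi}

For recurrences over $\CC(z)$ this is van Hoeij's notion of a finite singularity \cite{vH}. The idea that such connection matrices give elements of the Galois group is due to Etingof \cite{Et}; see also \cite{vdPS}. We show that one pole of $\Pi$ produces a subgroup of infinite dimension.

Let $B_m$ be the fraction field of $\CC[[x_1,\dots,x_m]]$, with the derivation $\de=\partial_1+\dots+\partial_m$, where $\partial_i=\partial/\partial x_i$.

\begin{prop}\label{pr:loc}
Let $A\in\bG(K)$, and let $\rho,\rho'$ be rational representations of $\bG$. Assume that $\rho(A)$ is regular and $\rho'(A)$ is singular along an orbit $\iota$. Then, for every $m$, there is $g\in G(B_m)$ such that $\rho(g)=1$ and $\trdeg\CC\langle\rho'(g)\rangle/\CC\ge m$.
\end{prop}

\begin{proof}
\emph{Step 1: there is $C\in G(\CC((x)))$ of the form $P_+\Pi P_-$ with $P_\pm\in\bG(\CC[[x]])$.}
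The ring $\cO=\iota^{-1}(\CC[[x]])$ is a valuation ring of $K$, stable under $\de$, with residue field $\CC$. Let $\mathfrak m$ be its maximal ideal. The ring
\[
S_k^+=\cO[\s^jU^{[k]},1/\det\s^jU]
\]
does not depend on $j\ge J$. Take a monic Gr\"obner basis of the ideal of relations over $K$ among the entries of $U^{[k]}$ and $1/\det U$. For large $j$, $\s^j$ sends its coefficients into $\cO$. The division algorithm then shows that $S_k^+$ is a non-zero free $\cO$-module. Hence $1\notin\mathfrak mS^+$, where $S^+=\bigcup_kS_k^+$.

So $S^+/\mathfrak mS^+$ is a non-zero $\CC$-algebra of at most countable dimension, and there is a character $\chi:S^+\to\CC$ killing $\mathfrak m$. The map $u\mapsto\sum_i\chi(\de^iu)x^i/i!$ is a $\de$-morphism $S^+\to\CC[[x]]$ that agrees with $\iota$ on $\cO$. By localization it extends to a $\de$-morphism $\iota_+:S\to\CC((x))$ extending $\iota$, and $\iota_+(\s^JU)\in\bG(\CC[[x]])$. In the same way we get $\iota_-$ with $\iota_-(\s^{-J}U)\in\bG(\CC[[x]])$. Together they define a $\de$-morphism on $S\otimes_KS$. Therefore
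\[
C=\iota_+(U)^{-1}\iota_-(U)=\iota_+(\s^JU)^{-1}\,\Pi\,\iota_-(\s^{-J}U)
\]
belongs to $G(\CC((x)))$.

\emph{Step 2: there is $C\in G(\CC((x)))$ with $\rho(C)=1$ and $\rho'(C)\notin\GL(\CC[[x]])$.}
For the matrix of Step~1, $\rho(C)$ is in $\GL(\CC[[x]])$ and $\rho'(C)$ is not. The image of $G_k$ under the morphism induced by $\rho$ is closed and contains $\rho(C)^{[k]}$. So it contains the value of this matrix at $x=0$. The preimages of these values in the groups $G_k(\CC)$ form an inverse system of non-empty cosets of closed subgroups. Decreasing sequences of such cosets are stationary, so the inverse limit is non-empty. By \eqref{eq:lim}, there is $h\in G(\CC[[x]])$ with $\rho(h)=\rho(C)$. We replace $C$ by $h^{-1}C$.

\emph{Step 3: moving the pole.}
Set $g=C(x_1)\cdots C(x_m)\in G(B_m)$, so that $\rho(g)=1$. Suppose that $F=\CC\langle\rho'(g)\rangle$ has transcendence degree less than $m$. Then the vectors $b\in B_m^m$ for which $\sum b_l\partial_l$ vanishes on $F$ form a non-zero subspace. Taking brackets with $\de$ shows that this subspace is stable under $\de$. So it contains a vector $b$ with $\de b=0$ and $b_i=1$ for some $i$.

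Let $v$ be the $x_i$-adic valuation of $B_m$. If $D=\sum d_l\partial_l$ with $d_i=1$ and all $v(d_l)\ge0$, then $v(Du)=v(u)-1$ whenever $v(u)<0$. So the constants of $D$ are $v$-integral. Taking $D=\de$, we find that the $b_l$ are $v$-integral. Taking $D=\sum b_l\partial_l$, we find that $\rho'(g)^{\pm1}$ is $v$-integral. The matrices $\rho'(C(x_l))^{\pm1}$ with $l\ne i$ are $v$-integral too. Hence so is $\rho'(C(x_i))^{\pm1}$, contrary to Step~2.
\end{proof}

\subsection{Differential transcendence criteria}

We return to an arbitrary algebraically closed field of constants $\cC$. The passage from one solution to all solutions in the next proof is a standard use of irreducibility; compare \cite{ADH}.

\begin{theo}\label{th:crit}
Assume that \eqref{eq:n} is irreducible over $K$ and that one of the following holds:
\begin{enumerate}
\item[(a)] there is no relation \eqref{eq:tel};
\item[(b)] $\cC=\CC$, $\de$ vanishes on $\CC$, and \eqref{eq:n} is singular along some orbit.
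\end{enumerate}
Then every non-zero solution of \eqref{eq:n} in a reduced $K$-$(\s,\de)$-algebra is differentially transcendental over $K$.
\end{theo}

Nilpotent solutions satisfy $y^N=0$, so they must be excluded both here and in \cite{ADR}.

\begin{proof}
Let $\widetilde\cC$ be a $\de$-closure of $\cC$, and let $\widetilde S$ be the $(\s,\de)$-Picard--Vessiot ring of \eqref{eq:n} over $\mathbf L=\operatorname{Frac}(\widetilde\cC\otimes_\cC K)$. If the conclusion fails, then $\widetilde S$ contains a non-zero solution that is differentially algebraic over $\mathbf L$ \cite[Lemma~3.4]{ADR}.

Since $\widetilde S$ is a finite product of $\de$-domains, its differentially algebraic elements form a $(\s,\de)$-subalgebra. The differentially algebraic solutions therefore form a non-zero $\widetilde\cC$-vector space, stable under the $(\s,\de)$-Galois group. That group is Zariski dense in the $\s$-Galois group \cite[Proposition~2.8]{HS}, which is irreducible because its formation commutes with extension of constants \cite[Corollary~2.5]{CHS}. So all of $\widetilde S$ is differentially algebraic.

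In particular this holds for the Casoratian, which satisfies $\s y=(-1)^na_0y$. By \cite[Proposition~6.26]{HS} and \cite[Proposition~2.6]{DHR}, there is a relation \eqref{eq:tel}, so (a) fails. Moreover, the Picard--Vessiot rings of the systems $A^{[k]}$ over $\mathbf L$ lie in $\widetilde S$ \cite[Proposition~6.21]{HS}, so their dimensions are bounded. By Proposition~\ref{pr:loc}, with $\rho$ trivial and $\rho'$ the identity, (b) fails too.
\end{proof}

\section{Difference equations over elliptic curves}\label{s:ell}

\subsection{The base field}

Fix $p,q$ with $0<|p|,|q|<1$ and $p^\Z\cap q^\Z=\{1\}$. The case $|q|>1$ follows by inverting $\s$. Put $H=p^\Z q^\Z$ and $E=\CC^*/p^\Z$. On the field $\cM$ of meromorphic functions on $\CC^*$ we have the commuting operators
\[
\s f(z)=f(qz),\qquad\tau f(z)=f(pz),\qquad\de=z\frac d{dz}.
\]
Let $K=M_p=\cM^\tau$, $M_q=\cM^\s$ and $\bk=KM_q$. Then $K^\s=\CC$. Each $a\in\CC^*$ defines an orbit $u\mapsto u(ae^x)$ of $K$. Whether a system $A$ is singular along it depends only on the class of $a$ modulo $H$. The singular classes form a finite set $\Sigma(A)\subset\CC^*/H$.

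Let $\cR$ be the ring of all $f\in\cM$ that satisfy some equation \eqref{eq:n}. It contains $K$, $M_q$ and $z^{\pm1}$. It is stable under $\de$ and under the substitutions $z\mapsto cz^m$, $m\ne0$. The equation of least order satisfied by a non-zero $f\in\cR$ is its \emph{minimal equation}.

\begin{lem}\label{le:tau}
Let $f\in\cR$ have a minimal equation of order $n$.
\begin{enumerate}
\item The solutions of this equation in $\cM$ form an $M_q$-vector space of dimension $n$, spanned by the $\tau^jf$, $j\in\Z$.
\item Let $Y'$ be a fundamental matrix in $\cM$ of a system over $K$. If $f$ is differentially algebraic over $\bk\langle Y'\rangle$, then so is every fundamental matrix in $\cM$ of its minimal equation.
\end{enumerate}
\end{lem}

\begin{proof}
The $\tau^jf$ are solutions, so they span a space of dimension $m\le n$. The unique monic operator of order $m$ in $\cM[\s]$ that kills this space is invariant under $\tau$. So its coefficients lie in $K$, and $m=n$. This proves (1). Since $Y'^{-1}\tau^{\pm1}(Y')$ has entries in $M_q$, the field $\bk\langle Y'\rangle$ is stable under $\s^{\pm1}$ and $\tau^{\pm1}$. Hence (2) follows from (1).
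\end{proof}

For $u\in\cM$, let $m(r,u)$ be the mean of $\log^+|u|$ on the circle $|z|=r$. For $r\ge1$, let $n(r,u)$ be the number of its poles in $1/r\le|z|\le r$, with multiplicities. The characteristic of $u$ is
\[
T(r,u)=m(r,u)+m(1/r,u)+\int_1^rn(t,u)\frac{dt}t .
\]
Jensen's formula gives $T(r,1/u)=T(r,u)+O(\log r)$. It follows that
\[
\cS=\{u\in\cM\mid T(r,u)=o(\log^3r)\}
\]
is a field, stable under all dilations. Since $n(r,u)\log r\le T(r^2,u)$, its elements satisfy $n(r,u)=o(\log^2r)$.

\subsection{Theta functions and regular systems}\label{ss:theta}

Let $\theta(z;p)=\prod_{j\ge0}(1-zp^j)(1-z^{-1}p^{j+1})$. The functions
\[
e_c=\frac{\theta(cz;p)}{\theta(z;p)}\quad(c\in\CC^*),\qquad\ell=\frac{\de\theta(z;p)}{\theta(z;p)}
\]
satisfy $\tau e_c=c^{-1}e_c$ and $\tau\ell=\ell-1$. By Jordan reduction, the ring $\cE_p$ that they generate over $M_p$ consists of the $u\in\cM$ whose translates $\tau^ju$ span a finite-dimensional $\CC$-vector space. In particular $\cE_{p^r}=\cE_p$ for $r\ge1$. We define $\cE_q$ in the same way.

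\begin{defi}
A function is of \emph{theta type} if it belongs to the ring $\cE$ generated by $\cE_p$ and $\cE_q$. We write $\mathbf E$ for the fraction field of $\cE$.
\end{defi}

The $\de$-field $\mathbf E$ is differentially algebraic over $\CC$, and its elements have characteristic $O(\log^2r)$. Thus $\bk(z)\subset\mathbf E\subset\cS$, and differential independence over $\CC$, over $\bk(z)$ and over $\mathbf E$ are equivalent.

\begin{lem}\label{le:reg}
Let $A\in\GL_n(K)$.
\begin{enumerate}
\item If $\Sigma(A)=\varnothing$, then $A$ has a subsystem of rank one, and all its solutions in $\cM^n$ lie in $\cE^n$.
\item If $A$ has a fundamental matrix in $\GL_n(\cS)$, then $\Sigma(A)=\varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $A_N=\s^{N-1}(A)\cdots A$. For $a\in E$, the lattice $V_a=A_N^{-1}\cO_{E,a}^n$ is independent of $N$ for large $N$. Since $\Sigma(A)=\varnothing$, it equals $\cO_{E,a}^n$ for all but finitely many $a$. These lattices define a vector bundle $V$ on $E$. As $AV_a=\s(V_{qa})$, the bundle $V$ is isomorphic to its translate by $q$. Each indecomposable summand is then invariant under translation by a positive power of $q$. This is not a torsion point, so the determinant of the summand has degree zero.

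By Atiyah's classification \cite{At}, an indecomposable bundle of degree zero has a constant Jordan block as a factor of automorphy on $\CC^*$. Its eigenvalue may be changed by a power of $p$. So there is $W\in\GL_n(\cM)$ whose columns form a local basis of $V$ at every point, with $\tau W=WP$, where $P\in\GL_n(\CC)$ has all its eigenvalues in $|p|<|\lambda|\le1$.

The matrix $B=\s(W)^{-1}AW$ is holomorphic on $\CC^*$ and satisfies $\tau B=P^{-1}BP$. Its Laurent coefficient $b_m$ satisfies $p^mb_m=P^{-1}b_mP$, so it vanishes for $m\ne0$. Thus $B$ is constant and commutes with $P$. Every solution is of the form $WZ$ with $\s Z=BZ$. Here $W$ has entries in $\cE_p$ and $Z$ has entries in $\cE_q$. Finally, if $v$ is a common eigenvector of $B$ and $P$, then the line spanned by $Wv$ is stable under $A^{-1}\s$. It is also stable under $\tau$, hence defined over $K$.

(2) Let $Y$ be a fundamental matrix, and suppose that $A$ is singular at $a$. Choose $J$ such that $A$ is holomorphic and invertible at $aq^j$ for $|j|\ge J$. For each $i\in\Z$, the matrix $Y$ fails to be holomorphic and invertible at one of the two points $ap^iq^{\pm J}$. It then fails at $ap^iq^j$ for all $j\ge J$, or for all $j\le-J$. These points are distinct. So, for large $r$, the entries of $Y$ and $1/\det Y$ have together at least $c\log^2r$ poles in $1/r\le|z|\le r$, with $c>0$. They cannot all lie in $\cS$.
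\end{proof}

\begin{coro}\label{co:ric}
If \eqref{eq:n} is irreducible over $K=M_p$ and $n\ge2$, then its non-zero solutions in reduced $K$-$(\s,\de)$-algebras are differentially transcendental. In particular, none of them is of theta type.
\end{coro}

\begin{proof}
The equation is singular along some orbit by Lemma~\ref{le:reg}(1), so Theorem~\ref{th:crit} applies.
\end{proof}

The base field of \cite{ADR} is the union of the function fields of the unramified covers of $E$. The corollary holds over it too, since we may apply it on a cover where the coefficients are defined.

\subsection{Independence over the small functions}

\begin{theo}\label{th:small}
Let $f\in\cR\setminus\cE$. Let $c_1,\dots,c_s\in\CC^*$ be such that no positive power of $c_i/c_l$ lies in $H$ when $i\ne l$. Then $f(c_1z),\dots,f(c_sz)$ are differentially independent over $\cS$.
\end{theo}

\begin{remark}\label{re:sharp}
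The theorem is sharp in three respects.
\begin{enumerate}
\item The excluded functions belong to $\cS$.
\item Every $f\in\cR$ satisfies $T(r,f)=O(\log^3r)$. Indeed, let $\s Y=AY$. When we pass from one fundamental annulus for $q$ to the next, the number of poles of $Y$ and the circular means of $\log^+|Y|$ change by $O(1)$. So $n(r,f)=O(\log^2r)$ and $m(r^{\pm1},f)=O(\log r)$. Thus $\cS$ contains every function of characteristic $o(T(r,f))$, and $o$ cannot be replaced by $O$ in its definition.
\item If $c^m\in H$ with $m\ge1$, then the functions $f(c^{jm}z)$ span a finite-dimensional $\bk$-vector space, by Lemma~\ref{le:tau}. So a function $f\in\cR\setminus\cE$ satisfies an algebraic differential-difference equation over $\cS$ for the operator $z\mapsto cz$ if and only if a positive power of $c$ lies in $H$.
\end{enumerate}
\end{remark}

The passage from $\CC$ to $\cS$ rests on the following result.

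\begin{prop}\label{pr:disj}
Elements of $\cR$ that are linearly independent over $\mathbf E$ are linearly independent over $\cS$. Consequently, elements of $\cR$ that are differentially independent over $\CC$ are differentially independent over $\cS$.
\end{prop}

\begin{proof}
The second assertion follows from the first, applied to monomials in the derivatives. For the first, complete the given elements to a basis of a finite-dimensional $\s$-stable $K$-subspace of $\cR$. Written as a column $y$, this basis satisfies $\s y=Ay$ with $A\in\GL_n(K)$. The space $W\subset\cS^n$ of linear relations among its entries is stable under $\Phi=A^{\top}\s$. It suffices to show that every $\Phi$-stable subspace $W$ is defined over $\mathbf E$. Taking an exterior power, we may assume that $W$ is a line.

As $\tau$ commutes with $\Phi$, the lines $\tau^jW$ are simple submodules of the difference module $(\cS^n,\Phi)$. They fall into finitely many isomorphism classes, which $\tau$ permutes. So there is $r\ge1$ such that all the $\tau^{rj}W$ are isomorphic to $W$. Their sum $V$ is isomorphic to $W^m$ for some $m$. It is stable under $\tau^r$, so it has a basis in $M_{p^r}^n$. In this basis $\Phi$ acts as $B^{-1}\s$ with $B\in\GL_m(M_{p^r})$.

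The endomorphisms of the module $V$ are the solutions over $\cS$ of
\begin{equation}\label{eq:end}
\s Z=BZB^{-1}.
\end{equation}
Since $V\simeq W^m$, they span all $m\times m$ matrices over $\cS$. So \eqref{eq:end} has a fundamental matrix over $\cS$. By both parts of Lemma~\ref{le:reg}, with $p^r$ in place of $p$, its solutions have entries in $\cE$. One of these solutions is a projector onto $W$. Hence $W$ is defined over $\mathbf E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}]
Let $A$ be the matrix of the minimal equation of $f$, and let $Y$ be a fundamental matrix in $\cM$. By Lemma~\ref{le:reg}(1), $\Sigma(A)\ne\varnothing$. The minimal equation of $f(c_iz)$ has matrix $A_i=A(c_iz)$, fundamental matrix $Y_i=Y(c_iz)$ and singular set $c_i^{-1}\Sigma(A)$.

The quotient of $\CC^*/H$ by its torsion subgroup admits a total group order. Number the $c_i$ so that the images of $c_1^{-1},\dots,c_s^{-1}$ are strictly increasing, and take $a\in\Sigma(A)$ with maximal image. At $c_i^{-1}a$, the system $A_i$ is singular while $A_1,\dots,A_{i-1}$ are regular. By Proposition~\ref{pr:loc} and Lemma~\ref{le:rel}, some entry of $Y_i$ is differentially transcendental over $\bk\langle Y_1,\dots,Y_{i-1}\rangle$. By Lemma~\ref{le:tau}(2), so is $f(c_iz)$. This holds for every $i$, so the $f(c_iz)$ are differentially independent over $\bk$. Proposition~\ref{pr:disj} completes the proof.
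\end{proof}

\subsection{An Ax--Lindemann theorem with derivatives}

Let $X$ be a connected Riemann surface, with field of meromorphic functions $\cM(X)$. We call $\psi\in\cM(X)^*$ \emph{admissible} if it has a zero or a pole. When $X$ is compact, this just means that $\psi$ is not constant. For $g\in\cM$, the function $g\circ\psi$ is then meromorphic outside a discrete subset of $X$.

\begin{theo}\label{th:AL}
Let $\psi_1,\dots,\psi_s$ be admissible, and assume that $\psi_i^m\psi_l^{m'}$ is non-constant whenever $i\ne l$ and $(m,m')\in\Z^2\setminus\{0\}$. For each $i$, let $\bg_i\subset\cR$ be a finite set that is differentially independent over $\CC$. Then the functions
\[
(\de^jg)\circ\psi_i,\qquad1\le i\le s,\quad g\in\bg_i,\quad j\ge0,
\]
are algebraically independent over $\cM(X)$.
\end{theo}

By Theorem~\ref{th:small}, we may take $\bg_i=\{f_i\}$ for any $f_1,\dots,f_s\in\cR\setminus\cE$, equal or not. Admissibility is necessary, since $g\circ\psi\in\cM(X)$ when a non-constant $\psi$ has no zero or pole.

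For a function $u$ meromorphic on a punctured neighbourhood of $0$, set
\[
\|u\|=\esssup_{a\in\CC^*}\ \limsup_{N\to+\infty}|u(q^Na)|^{1/N}.
\]
On the ring of germs for which it is finite, this is an ultrametric submultiplicative seminorm with $\|u^m\|=\|u\|^m$. It is invariant under $\s$ and $\tau$. It is at most $1$ on $M_q$, and it equals $|q|^{\operatorname{ord}_0u}$ on the field $\CC(\{z\})$ of convergent Laurent series.

\begin{lem}\label{le:norm}
Let $0\ne g\in\cR$.
\begin{enumerate}
\item $0<\|g\|<\infty$.
\item $\|\de g\|\le\|g\|$ and, for $\eta\in z\CC\{z\}$ and $M\ge0$,
\[
\Bigl\|g(ze^{\eta(z)})-\sum_{j<M}\frac{\eta^j}{j!}\de^jg\Bigr\|\le|q|^M\|g\|.
\]
\item Every solution $h\in\cM$ of the minimal equation of $g$ satisfies $\|h\|\le\|g\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A$ be the matrix of the minimal equation and let $y=(g,\dots,\s^{n-1}g)^\top$. Let $d$ be the distance, for a flat metric on $E$, to a non-empty finite set containing the poles of $A^{\pm1}$. Then $\log^+|A^{\pm1}|$ is bounded by a multiple of the integrable function $\varphi=1+\log^+(1/d)$.

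The set where $d<1/j$ has area $O(j^{-2})$. By the Borel--Cantelli lemma, for almost every $a$ there is $c_a>0$ with $d(q^ja)\ge c_a/(j+1)$ for all $j\ge0$. So, for large $N$, we have $d(q^jae^x)\ge d(q^ja)/2$ whenever $0\le j<N$ and $|x|\le2N^{-2}$.

By Birkhoff's ergodic theorem, for almost every $a$ the averages $\frac1N\sum_{j<N}\varphi(q^ja)$ tend to the mean of $\varphi$ over the closure of $aq^\Z$ in $E$. This closure is a coset of a fixed closed subgroup of positive dimension. Since logarithmic singularities are integrable along lines, these means are bounded independently of $a$.

Now $y(q^Nz)=A_N(z)y(z)$, and $y(a)$ is finite and non-zero for almost every $a$. So there is a constant $C$ with the following property. For almost every $a$ and all large $N$, the function $x\mapsto y(q^Nae^x)$ is holomorphic for $|x|\le2N^{-2}$, and there
\begin{equation}\label{eq:crude}
C^{-N}\le|y(q^Nae^x)|\le C^N.
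\end{equation}
All the entries of $y$ have the same seminorm, so $C^{-1}\le\|g\|\le C$.

(2) Let $\|g\|<\mu<\lambda$. As $N_0$ varies, the sets
\[
\{a\mid|g(q^Na)|\le\mu^N\text{ for all }N\ge N_0\}
\]
cover almost all of $\CC^*$. So almost every $a$ is a Lebesgue density point of one of them. For such an $a$ satisfying \eqref{eq:crude}, consider the subharmonic function $\frac1N\log|g(q^Nae^x)|$ on the disc $|x|\le2N^{-2}$. It is at most $\log C$ everywhere, and at most $\log\mu$ outside a set whose relative area tends to $0$. By the sub-mean value inequality on discs of radius $N^{-2}$, for large $N$ we have
\[
|g(q^Nae^x)|\le\lambda^N\qquad\text{for }|x|\le N^{-2}.
\]
Cauchy's inequalities give $|(\de^jg)(q^Na)|\le j!\,N^{2j}\lambda^N$ for all $j$. Since $\eta(q^Na)=O(|q|^N)$ and $\lambda$ is arbitrarily close to $\|g\|$, both estimates follow.

(3) By Lemma~\ref{le:tau}(1), $h$ is an $M_q$-linear combination of the $\tau^jg$.
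\end{proof}

Part (3) is the key point: it makes the derivations that commute with $\s$ continuous. This allows us to argue with K\"ahler differentials, as Ax does in \cite{Ax}, in a completion.

\begin{prop}\label{pr:germ}
Let $\eta_1,\dots,\eta_s\in z\CC\{z\}$ be distinct, and let the $\bg_i$ be as in Theorem~\ref{th:AL}. Then the germs $(\de^jg)(ze^{\eta_i(z)})$, for $1\le i\le s$, $g\in\bg_i$ and $j\ge0$, are algebraically independent over $\CC(\{z\})$.
\end{prop}

\begin{proof}
\emph{Step 1: completion.}
Let $Y$ be a fundamental matrix in $\cM$ of the direct sum of the minimal equations of all the elements of the $\bg_i$. Let $R\subset\cR$ be the ring generated by $K$, $M_q$, $z^{\pm1}$, $1/\det Y$ and the entries of the $\de^jY$. Let $F$ be its fraction field. By Lemma~\ref{le:norm}(1), $\|\cdot\|$ is a norm on $R$. The completion $\widehat R$ is a $\CC((z))$-algebra. For $\eta\in z\CC\{z\}$, the formula
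\[
T_\eta(g)=\sum_{j\ge0}\frac{\eta^j}{j!}\de^jg
\]
defines a ring morphism $R\to\widehat R$, with
\begin{equation}\label{eq:close}
\|T_\eta g-g\|\le|q|\,\|g\|.
\end{equation}
The closure of $R$ in the ring of germs of finite seminorm maps to $\widehat R$. By Lemma~\ref{le:norm}(2), this closure contains $\CC(\{z\})$ and $g(ze^{\eta})$, and the latter maps to $T_\eta g$.

For each $i$, let $(h_{ij})_j$ be a finite list of distinct derivatives of elements of $\bg_i$. It suffices to show that the elements $x_{ij}=T_{\eta_i}(h_{ij})$ satisfy no non-trivial polynomial relation over $\CC((z))$.

\emph{Step 2: continuous derivations.}
The operators $\s$ and $\de$ act on $\Omega=\Omega_{F/\bk(z)}$ and commute with the differential $\mathrm d$. The entries of $Y^{-1}\mathrm dY$ are fixed by $\s$. Let $W$ be the $M_q[\de]$-module that they generate. It consists of $\s$-invariant elements and spans $\Omega$ over $F$. Invariant elements that are independent over $F^\s=M_q$ are independent over $F$. Hence $\Omega=F\otimes_{M_q}W$, and clearly $\mathrm dR\subset R\otimes_{M_q}W$.

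The ring $M_q[\de]$ is a left and right principal ideal domain. So the torsion submodule $W_0$ of $W$ has finite dimension over $M_q$, and $W/W_0$ is free of some rank $r$. Choosing a basis, we identify $\Omega/(F\otimes W_0)$ with $F[\xi]^r$, where $\de$ acts as $\partial+\xi$ and $\partial$ applies $\de$ to the coefficients. Thus $\mathrm d$ induces a derivation
\[
D:R\to R[\xi]^r,\qquad D(\de g)=(\partial+\xi)D(g).
\]
Each coefficient of $D$ is a $K[z^{\pm1}]$-linear derivation of $R$ that commutes with $\s$. It sends $g$ to a solution of the minimal equation of $g$, so by Lemma~\ref{le:norm}(3) it does not increase norms. Extending each coefficient by continuity, we get a $\CC((z))$-linear derivation $D:\widehat R\to\widehat R[[\xi]]^r$. For $g\in R$,
\begin{equation}\label{eq:exp}
D(T_\eta g)=\sum_j\frac{\eta^j}{j!}(\partial+\xi)^jD(g)=e^{\eta\xi}\,T_\eta(Dg),
\end{equation}
where $T_\eta$ acts on the coefficients of $Dg$.

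\emph{Step 3: localization.}
The set $\bg_i$ is differentially independent over $\bk(z)$. So the $\mathrm dg$, $g\in\bg_i$, form a basis of a free $F[\de]$-submodule of $\Omega$. This submodule meets the finite-dimensional submodule $F\otimes W_0$ trivially. Therefore, for each $i$, the vectors $D(h_{ij})$ are linearly independent over $F$. Let $\Delta_i\in R$ be a non-zero maximal minor of the matrix of their coefficients. Put
\[
\Delta_0=\Delta_1\cdots\Delta_s\ne0,\qquad\Delta=\prod_iT_{\eta_i}(\Delta_0).
\]
By \eqref{eq:close}, for every $m\ge1$,
\[
\|\Delta^m-\Delta_0^{sm}\|\le|q|\,\|\Delta_0\|^{sm}<\|\Delta_0^{sm}\|.
\]
So $\Delta$ is not nilpotent, and $B=\widehat R[1/\Delta]$ is a non-zero $\CC((z))$-algebra. The derivation $D$ extends to $B$, and each $T_{\eta_i}(\Delta_i)$ is a unit of $B$.

\emph{Step 4: conclusion.}
Suppose that a non-zero polynomial $P$ over $\CC((z))$ vanishes at $x=(x_{ij})$ in $B$, and take $P$ of least degree. Let $P_{ij}$ be its partial derivatives. Applying $D$ and \eqref{eq:exp}, we get
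\[
\sum_ie^{\eta_i\xi}Q_i=0,\qquad Q_i=\sum_jP_{ij}(x)\,T_{\eta_i}(Dh_{ij})\in B[\xi]^r.
\]
Apply $\prod_{l\ne i}(d/d\xi-\eta_l)^N$ with $N$ large. As the $\eta_i-\eta_l$ are units, we find $Q_i=0$. Since the minor $T_{\eta_i}(\Delta_i)$ is a unit, all the $P_{ij}(x)$ vanish. By minimality all the $P_{ij}$ are zero, so $P$ is a non-zero constant. This is impossible because $B\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:AL}]
We use induction on $s$. Let $z$ be a local coordinate at a zero or a pole of $\psi_1$. Let $m_i$ be the order of $\psi_i$ at this point, and let $I=\{i\mid m_i\ne0\}$. For $i\in I$, write
\[
\psi_i=c_i\,(ze^{\eta_i})^{m_i},\qquad c_i\in\CC^*,\quad\eta_i\in z\CC\{z\}.
\]
The $\eta_i$ are distinct, because $\eta_i=\eta_l$ would make $\psi_i^{m_l}\psi_l^{-m_i}$ constant. The sets $\{g(c_iz^{m_i})\mid g\in\bg_i\}$ lie in $\cR$, and each is differentially independent over $\CC$. By Proposition~\ref{pr:germ}, the functions $(\de^jg)\circ\psi_i$ with $i\in I$ are algebraically independent over $\CC(\{z\})$. This field contains $\cM(X)$ and the functions $(\de^jg)\circ\psi_i$ with $i\notin I$. The latter are algebraically independent over $\cM(X)$ by induction.
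\end{proof}

\subsection{Equations of order two}

For a second-order equation with a large Galois group, we can also separate arguments that are multiplicatively dependent. Let $A$ be its matrix, and assume that $\Gal(A)\supset\SL_2(\CC)$. Let $\Ad$ be the adjoint representation of $\GL_2$ on $\mathfrak{sl}_2$, and put $\Sigma=\Sigma(\Ad A)$. The system $\Ad A$ is irreducible, so $\Sigma\ne\varnothing$ by Lemma~\ref{le:reg}(1). Let $\Theta$ be the group of maps $z\mapsto cz^{\pm1}$ that preserve $\Sigma$. As $\Sigma$ is finite, $\Theta$ contains $H$ with finite index.

\begin{theo}\label{th:two}
Let $f_1,\dots,f_s\in\cM$ be non-zero solutions of such an equation. Let $\psi_1,\dots,\psi_s$ be admissible functions on $X$ such that $\psi_i\ne\gamma\circ\psi_l$ for all $i\ne l$ and $\gamma\in\Theta$. Then the functions $(\de^jf_i)\circ\psi_i$ are algebraically independent over $\cM(X)$.
\end{theo}

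\begin{proof}
Sort the $\psi_i$ into classes for multiplicative dependence modulo constants. The group $\cM(X)^*/\CC^*$ is torsion free, so the members of one class are of the form $c_i\psi^{m_i}$ for a single admissible $\psi$. By Theorem~\ref{th:AL}, we may assume that $\psi_i=c_iz^{m_i}$, and it suffices to prove that the functions $h_i=f_i\circ\psi_i\in\cR$ are differentially independent over $\CC$.

Let $Y\in\GL_2(\cM)$ be a fundamental matrix, which exists by Lemma~\ref{le:tau}. Then $Y_i=Y\circ\psi_i$ is a fundamental matrix of
\[
A_i=\bigl(\s^{m_i}(Y)Y^{-1}\bigr)\circ\psi_i\in\GL_2(K).
\]
The field $\bk$ is algebraic over its pull-back by $\psi_i$. So (G2) gives $\dim\Gal(\Ad A_i)=3$, that is, $\Gal(A_i)$ maps onto $\PGL_2$. In particular $A_i$ is irreducible, hence equivalent to the minimal equation of $h_i$.

The products defining regularity for $A_i$ are pull-backs of those for $A$ or of their inverses. Hence $\Sigma_i:=\Sigma(\Ad A_i)$ equals $\psi_i^{-1}(\Sigma)$. Since $\CC^*/H$ is the quotient of $\CC$ by a free abelian group of rank three, $\psi_i$ induces on it a surjection whose fibres have $|m_i|^3$ elements. So $\Sigma_i=\Sigma_l$ would imply $m_i=\pm m_l$, and then $\psi_i=\gamma\circ\psi_l$ with $\gamma\in\Theta$. Thus the $\Sigma_i$ are distinct. Number them so that $\Sigma_s$ has the largest cardinality. Then $\Sigma_s\not\subset\Sigma_l$ for $l<s$.

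Let $G$ be the $(\s,\de)$-Galois group of $A_1\oplus\dots\oplus A_s$, and let $\cU$ be a $\de$-closed field containing all the $B_m$. The image $\overline G$ of $G(\cU)$ in $\PGL_2(\cU)$, through the last block, is a differential algebraic group defined over $\CC$. It is Zariski dense, since by \eqref{eq:lim} its points over $\CC[[x_1]]$ specialize onto $\PGL_2(\CC)$. By Cassidy's theorem \cite[Theorem~19]{Ca}, either $\overline G=\PGL_2(\cU)$, or its identity component is conjugate to $\PGL_2(\cU^\de)$. In the second case $\overline G$ has finite dimension, which contradicts Proposition~\ref{pr:loc}. So $\overline G=\PGL_2(\cU)$, a simple non-abelian group.

For $l<s$, let $N_l$ be the normal subgroup of $G(\cU)$ whose elements have a scalar $l$-th block. By Proposition~\ref{pr:loc}, applied at a point of $\Sigma_s\setminus\Sigma_l$, its image in $\overline G$ is non-trivial, hence equal to $\overline G$. So $[N_l,N_l]$ maps onto $\overline G$, and its $l$-th block is trivial. If two normal subgroups map onto $\overline G$, then so does their commutator, and hence their intersection. Therefore the elements $(1,\dots,1,g)$ of $G(\cU)$ map onto $\PGL_2(\cU)$.

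By Lemmas~\ref{le:rel} and~\ref{le:tau}(2), $h_s$ is differentially transcendental over $\bk\langle Y_1,\dots,Y_{s-1}\rangle$. We conclude by induction on $s$.
\end{proof}

\section{Application to the elliptic hypergeometric functions}\label{s:hyp}

\subsection{The elliptic hypergeometric equation}

Let $\eps_1,\dots,\eps_8\in\CC^*$ have product $p^2q^2$. Set
\[
\alpha(z)=\frac{\prod_{j=1}^8\theta(\eps_jz;p)}{\theta(z^2;p)\,\theta(qz^2;p)},\qquad\beta(z)=\alpha(1/z),\qquad\nu=\prod_{j=1}^6\theta(\eps_j\eps_8/q;p).
\]
Then $\alpha,\beta\in K$. Spiridonov's elliptic hypergeometric equation \cite{Sp} is
\begin{equation}\label{eq:hyp}
\alpha(z)\bigl(y(qz)-y(z)\bigr)+\beta(z)\bigl(y(z/q)-y(z)\bigr)+\nu y(z)=0.
\end{equation}
When $\eps_8=q\eps_7$, it is satisfied by the elliptic hypergeometric function $f_\eps$ of \cite[Definition~5.1]{ADR}, which is meromorphic on $\CC^*$ and invariant under $z\mapsto1/z$. We assume throughout one of the two genericity hypotheses of \cite{ADR}. They concern the relations $\prod_j\eps_j^{k_j}=p^mq^n$ with integer exponents.
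\begin{enumerate}
\item[(A)] Each such relation has $k_1=\dots=k_8$ and $m=n=2k_1$.
\item[(B)] We have $\eps_8=q\eps_7$, and each such relation has $k_1=\dots=k_6=n-k_8$ and $k_7+k_8=2k_1=m$.
\end{enumerate}
In both cases no $\eps_j^2$ lies in $H$. The sixteen points $\eps_j^{\pm1}$ are distinct modulo $H$, except that $\eps_8^{\pm1}\equiv\eps_7^{\pm1}$ in case (B).

For the unknown $(y,\,y-\s^{-1}y)^\top$, equation \eqref{eq:hyp} becomes the system with matrix
\[
A=\begin{pmatrix}1-\nu/\alpha&\beta/\alpha\\-\nu/\alpha&\beta/\alpha\end{pmatrix},\qquad
A^{-1}=\begin{pmatrix}1&-1\\\nu/\beta&(\alpha-\nu)/\beta\end{pmatrix},\qquad\det A=\frac\beta\alpha.
\]
Call a point of $E$ \emph{bad} if $A$ or $A^{-1}$ has a pole there. The bad points are the $\eps_j^{\pm1}$ and the points $w$ and $w/q$, where $w$ runs over the four solutions of $w^2=q$ in $E$. At each of them, one of the matrices $A^{\pm1}$ is holomorphic and its determinant has a simple zero. Moreover
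\begin{equation}\label{eq:app}
A(we^x/q)=\diag(1,x)\,A_1,\qquad A(we^x)^{-1}=\diag(1,x)\,A_2,
\end{equation}
with $A_1,A_2\in\GL_2(\CC[[x]])$, because $\alpha$ has a simple pole at $w/q$ and $\beta$ has one at $w$.

\subsection{The Galois group and the singular orbits}

For very general parameters, the first assertion below was obtained by degeneration by Rains and Spiridonov \cite{RS}. We need it under the explicit hypotheses (A) and (B).

\begin{prop}\label{pr:hyp}
The group $\Gal(A)$ contains $\SL_2(\CC)$, and every element of $\Theta$ is of the form $z\mapsto hz^{\pm1}$ with $h\in H$.
\end{prop}

\begin{proof}
Let $\mathbf K$ be the base field of \cite{ADR}. The Galois group over $\mathbf K$ is a subgroup of $\Gal(A)$, and it is irreducible by \cite[Theorem~5.6]{ADR}. In particular $\nu\ne0$, since otherwise $y=1$ would be a solution. Suppose that this group does not contain $\SL_2(\CC)$. Then it is imprimitive, and the equation is equivalent over $\mathbf K$ to one of the form $\s^2y+by=0$; see the proof of \cite[Theorem~3.5]{ADR}. Transporting $\diag(1,-1)$ by this equivalence, we get a matrix $Z$ with eigenvalues $\pm1$ such that
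\begin{equation}\label{eq:Z}
\s Z=-AZA^{-1}.
\end{equation}
Its entries are meromorphic on an unramified cover of $E$, of degree $d$ say.

The matrix $Z$ has finitely many poles. By \eqref{eq:Z}, it is holomorphic above $a\in E$ if none of the points $q^ja$ with $j<0$ is bad. The same holds if none of the points $q^ja$ with $j\ge0$ is bad. This leaves the points $a=w$ and, in case (B), the points $a=\eps_8$ and $a=1/\eps_7$. In each case $Z$ is holomorphic above $a/q$, so it has at most simple poles above $a$. By \eqref{eq:app}, its lower left entry vanishes above the points $w$. This entry thus has at least $4d$ zeros and at most $2d$ poles, so it is zero.

Up to sign, we now have $Z=\left(\begin{smallmatrix}1&u\\0&-1\end{smallmatrix}\right)$. The diagonal entries of $\s(Z)A=-AZ$ give $\s u=2(\alpha-\nu)/\nu$ and $u=-2\beta/\nu$. Hence
\[
\alpha(z)+\alpha\bigl(1/(qz)\bigr)=\nu.
\]
At $z=1$ the first term has a pole and the second does not. This contradiction proves the first assertion.

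By \eqref{eq:app}, $A$ is regular along the orbits of the points $w$. So $\Sigma$ is contained in the set of classes of the $\eps_j^{\pm1}$. Along the orbits of $\eps_1^{\pm1}$, the determinant of $\Pi$ has odd valuation. So $\Pi$ is not a scalar multiple of an element of $\GL_2(\CC[[x]])$, and these two classes belong to $\Sigma$.

If $z\mapsto cz^{\pm1}$ preserves $\Sigma$, then $c\eps_1\equiv\eps_i^{\kappa}$ and $c\eps_1^{-1}\equiv\eps_j^{\kappa'}$ modulo $H$, for some $i,j$ and some signs $\kappa,\kappa'$. Thus $\eps_1^2\eps_i^{-\kappa}\eps_j^{\kappa'}\in H$. This relation omits one of $\eps_1,\dots,\eps_6$, so by (A) or (B) the exponent of $\eps_1$ in it is zero. Hence $i=1$ and $\kappa=1$, and $c\in H$.
\end{proof}

\subsection{Independence of the elliptic hypergeometric functions}

\begin{theo}\label{th:hyp}
Assume (A) or (B). Let $f$ be a non-zero solution of \eqref{eq:hyp} that is meromorphic on $\CC^*$.
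\begin{enumerate}
\item Let $\psi_1,\dots,\psi_s$ be admissible functions on a connected Riemann surface $X$, with $\psi_i\notin p^\Z q^\Z\psi_l^{\pm1}$ for $i\ne l$. Then the functions $(\de^jf)\circ\psi_i$, for $1\le i\le s$ and $j\ge0$, are algebraically independent over $\cM(X)$.
\item Let $c$ run over a set of representatives of $\CC^*/p^\Z q^\Z$, and let $m\ge1$ and $j\ge0$. Then the functions $(\de^jf)(cz^m)$ are algebraically independent over the field of all meromorphic functions on $\CC^*$ of characteristic $o(\log^3r)$.
\end{enumerate}
\end{theo}

\begin{proof}
A gauge transformation over $K$ is holomorphic and invertible far along every orbit, so it does not change singular sets. Thus (1) follows from Theorem~\ref{th:two} and Proposition~\ref{pr:hyp}. By (1) with $X=\mathbb P^1$, the functions $f(cz^m)$ are differentially independent over $\CC$. They lie in $\cR$, so (2) follows from Proposition~\ref{pr:disj}.
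\end{proof}

\begin{remark}
The three generators of the exceptional group in (1) do give relations. The map $z\mapsto qz$ gives \eqref{eq:hyp}. The functions $f(z)$, $f(pz)$ and $f(p^2z)$ are linearly dependent over $M_q$. Finally $f_\eps(1/z)=f_\eps(z)$. Elliptic coefficients are differentially algebraic, so each of these relations yields a differential relation with constant coefficients.
\end{remark}

\end{document}
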